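\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\lie}{{\bf l}}
\newcommand{\gl}{{\bf gl}}
\newcommand{\gp}{{\bf g}^{\perp}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hT}{\widehat{T}}
\begin{document}
\begin{center}
{\Large \bf Recognizing Hermitian symmetric spaces}

\medskip
{\Large \bf from part of their fundamental forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Our starting point is the following result ([HY, Theorems 1 and 2]).

\medskip
{\bf Theorem A (Hwang--Yamaguchi)} {\it Let $H\subset\PP_N$ be a compact
Hermitian symmetric space embedded by a complete linear system. Assume
that no irreducible factor of $H$ is a projective space or a hyperquadric,
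or else that $H$ is a Segre product of projective spaces of dimensions
$\geq 2$. A submanifold of $\PP_N$ which has all the fundamental forms of
$H$ at a general point is projectively equivalent to an open subset of
$H$.}

\medskip
The minimal embeddings of rank 2 had been treated by Landsberg in [L1] and
[L2]. He later deduced the following variant ([L3, Theorem 2.6]).

\medskip
{\bf Theorem B (Landsberg)} {\it Let $H\subset \PP_N$ be irreducible,
minimally embedded and not a hyperquadric. A non-degenerate submanifold of
the same $\PP_N$ which has the second fundamental form of $H$ at a general
point is projectively equivalent to an open subset of $H$.}

\medskip
In Theorem B the assumption on the codimension forces all higher
fundamental forms to be those of $H$. The extensions of Theorem A to other
homogeneous varieties in [LR1], [LR2] and [DMM] also prescribe the whole
osculating sequence. Some assumption of this kind is needed for the
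conclusion, since a linear projection of $H$ may share the low-order
fundamental forms of $H$. We will show that projections are the only
ambiguity. We also weaken two other hypotheses: the second fundamental form
may be much smaller than that of $H$, and the point need not be general.

Throughout, $H=H_1\times\cdots\times H_m\subset\PP_N$ is a compact
Hermitian symmetric space of dimension $n$ with irreducible factors $H_j$,
embedded by $|\cO(d_1,\ldots,d_m)|$ with $d_1\geq\cdots\geq d_m\geq1$.
Call $H\subset\PP_N$ {\bf admissible} if no factor is $\PP_1$ or a
hyperquadric $\QQ_a$, $a\geq3$, and $d_j=1$ whenever $H_j$ is a projective
space. Put
$$k=d_1+1 \ \mbox{ if } m=1,\qquad k=d_1+d_2+1 \ \mbox{ if } m\geq2.$$
The letter $M$ denotes a connected non-degenerate complex submanifold of
dimension $n$, not necessarily closed, in a projective space of
{\it arbitrary} dimension. We call $M$ a {\bf projection} of $H$ if a linear
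projection from $\PP_N$ maps an open subset of $H$ biholomorphically onto
an open subset of $M$. Open subsets are understood to be non-empty. Our
hypotheses are constructible conditions on the jets of $M$, so imposing
them on an open subset amounts to imposing them at a general point.

\medskip
{\bf Theorem 1} {\it If $H\subset\PP_N$ is not a line, the following are
equivalent.
\begin{itemize}
\item[(a)] $H\subset\PP_N$ is admissible.
\item[(b)] Every $M$ whose fundamental forms of order $\leq k$ are
isomorphic to those of $H$ at each point of an open subset is a projection
of $H$.
\item[(c)] Every $M$ whose fundamental forms of all orders are isomorphic
to those of $H$ at each point of an open subset is projectively equivalent
to an open subset of $H$.
\end{itemize}
For irreducible admissible $H$, it suffices in (b) to compare the $k$-th
fundamental forms.}

\medskip
The main point is (a) $\Rightarrow$ (b). It contains Theorems A and B. The
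last non-zero fundamental form of $H$ has order
$\sum d_j\,{\rm rank}(H_j)$, whereas $k$ does not depend on the ranks. For
instance, a submanifold of any codimension with the second fundamental form
of a Pl\"ucker-embedded Grassmannian other than $G(2,4)$ is a projection of
that Grassmannian. As for (c) $\Rightarrow$ (a), the failure of (c) for
$\PP_n$ and $\QQ_n$ is recorded as well known in [HY], and for the Segre
variety $\PP_1\times\PP_a$ it is proved in [LR1]. We give explicit examples
in all non-admissible cases.

Now let $H\neq\PP_n$ be irreducible and minimally embedded, with tangent
space $V$. Its second fundamental form $S_2\subset\Sym^2V^*$ consists of the
quadrics containing the variety $C\subset\PP V$ of lines through the base
point. The codimension $c$ of $C$ in $\PP V$ is as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$H$ & $G(a,a+b)$ & $Sp(a)/U(a)$ & $SO(2a)/U(a)$ & $E_6$ & $E_7$ & $\QQ_n$\\
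\hline
$c$ & $(a-1)(b-1)$ & $\binom{a}{2}$ & $\binom{a-2}{2}$ & 5 & 10 & 1
\end{tabular}
\end{center}
In particular $c=1$ only for hyperquadrics. Let $\hC\subset V\setminus\{0\}$
be the cone over $C$ and $\hT_v\subset V$ its tangent space at $v$. Call a
subspace $W\subset S_2$ {\bf separating} if, for some $v\in\hC$ and every
$u\in V\setminus\hT_v$,
\begin{itemize}
\item[(i)] there is $q\in W$ with $q(v,u)\neq0$, and
\item[(ii)] there is $q\in W$, singular at $v$, with $q(\hT_v,u)\neq0$.
\end{itemize}

{\bf Theorem 2} {\it Let $H$ be irreducible and minimally embedded, and
neither a projective space nor a hyperquadric.
\begin{itemize}
\item[(1)] Suppose that at each point of an open subset the second
fundamental form of $M$ is isomorphic to a separating subspace of $S_2$,
which may vary with the point. Then $M$ is a projection of $H$.
\item[(2)] Every subspace of codimension $\leq c-2$ in $S_2$ is separating.
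So is a general subspace of any dimension $\geq 2c$.
\item[(3)] The bound $c-2$ is sharp for every $H$: there is an $M$ which is
not a projection of $H$, although its second fundamental form is everywhere
isomorphic to a subspace of codimension $c-1$ in $S_2$.
\end{itemize}}

For example, $G(10,20)\subset\PP_{184755}$ has $\dim S_2=2025$. It is
recognized from a general subsystem of 162 quadrics, so Theorem 2 applies
already to submanifolds of $\PP_{262}$.

In [HY] a point is general if all integer-valued differential invariants
are constant near it. In higher rank the dimensions of a few osculating
spaces are enough.

\medskip
{\bf Theorem 3} {\it Let $H$ be irreducible and embedded by $|\cO(d)|$.
Assume that $H$ has rank $\geq4$, or has rank $3$ and is not of tube type.
Let $x\in M$ be any point near which the osculating spaces of order
$\leq d+2$ have the same dimensions as those of $H$. If the $(d+1)$-st
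fundamental form of $M$ at the single point $x$ is isomorphic to that of
$H$, then $M$ is a projection of $H$.}

\medskip
For $d=1$ this fails for every other irreducible $H$ of rank $\geq2$, as we
will see in Section 5.

The proofs enlarge the linear system of $M$. We write down differential
equations satisfied by the hyperplane sections of $M$ and prove that they
are compatible. Their full solution space then embeds $M$, locally, with all
the fundamental forms of $H$, and Se-ashi's theorem [Se] can be applied as in
[HY]. The compatibility criterion is classical (cf. [G]), and the use of
Kostant's theorem [K] to study the symbols in question goes back to [Se] and
[BCEG]. The essential new step is to show that a separating subspace forces
the obstruction to compatibility to vanish. The idea of getting a sharp
bound, and a model attaining it, from extreme weight vectors is borrowed from
the work [KT] on a different gap problem.

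Section 2 contains the facts about differential operators, and Section 3 the
algebra attached to $H$. The rigidity statements are proved in Section 4 and
the examples are constructed in Section 5.

\section{Fundamental forms and differential operators}

Let $V$ be a vector space of dimension $n$ and $R=\bigoplus R_r=\Sym V$. We
view $R$ as the ring of constant coefficient differential operators on $V$,
so that $R_r$ is dual to $\Sym^rV^*$.

On a small connected open set $U\subset M$, a trivialization of the
hyperplane bundle turns the linear forms into a finite-dimensional space
$\Sigma$ of holomorphic functions. The {\bf $r$-th fundamental form}
$F^r_x=F^r_x(\Sigma)\subset\Sym^rT^*_x$ consists of the Taylor terms of
degree $r$ of those $s\in\Sigma$ which vanish to order $\geq r$ at $x$. The
sum $F_x=\bigoplus F^r_x$ has dimension $\dim\Sigma$. Isomorphisms of
fundamental forms are those induced by a single linear isomorphism of
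tangent spaces. These definitions agree with [HY].

A {\bf frame} is a linear map $v\mapsto X_v$ from $V$ to holomorphic vector
fields which trivializes $TU$. Given a frame, $F^r_x$ is a subspace of
$\Sym^rV^*$, and we write $J^r_x\subset R_r$ for its annihilator. The
symbol of a linear differential operator of order $\leq r$ becomes a
holomorphic map $U\to R_r$.

\medskip
{\bf Lemma 1} {\it (1) If an operator of order $\leq r$ annihilates $\Sigma$,
its symbol at each $x$ lies in $J^r_x$.

(2) Assume that $\dim F^i_x$ is constant for each $i<r$. If $f:U\to R_r$ is
holomorphic and $f(x)\in J^r_x$ for all $x$, then near any point $f$ is the
symbol of an operator of order $\leq r$ annihilating $\Sigma$.}

\medskip
{\it Proof}. If $P$ has order $\leq r$ and $s$ vanishes to order $\geq r$ at
$x$, then $(Ps)(x)$ is the pairing of the symbol of $P$ with the $r$-th
Taylor term of $s$. This gives (1). For (2), take any $P$ with symbol $f$.
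The functional $(x,s)\mapsto(Ps)(x)$ on the bundle $U\times\Sigma$ vanishes
on the kernel of the $(r-1)$-jet map. That map has constant rank, so the
functional factors locally through the bundle of $(r-1)$-jets. Thus $P$
agrees on $\Sigma$ with an operator $P'$ of order $\leq r-1$, and $P-P'$ is
as required. $\Box$

\medskip
Composing with $X_v$ gives Cartan's prolongation property: where the
dimensions of $F^0_x,\ldots,F^r_x$ are locally constant,
\begin{equation}\label{cartan}
V\cdot J^r_x\subset J^{r+1}_x .
\end{equation}

{\bf Lemma 2} {\it Let ${\cal Y}$ be a locally closed subvariety of a product
of Grassmannians of the spaces $\Sym^rV^*$, $r\leq k$. Suppose that for each
$x\in U$ some isomorphism $V\to T_x$ carries $(F^r_x)_{r\leq k}$ to a point
of ${\cal Y}$. Then on some open subset of $U$ such isomorphisms are given
by a frame.}

\medskip
{\it Proof}. The $F^r_x$, $r\leq k$, have constant dimensions and so form
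holomorphic bundles. The isomorphisms in question form a locally closed
analytic subset of the frame bundle which maps onto $U$. It is a countable
union of submanifolds. By Sard's theorem one of them is somewhere submersive
over $U$, and there it has a local section. $\Box$

\medskip
Let $I\subset R$ be a proper ideal of finite codimension, with homogeneous
generators $f_i$ of degrees $r_i$. Let $P_i$ be operators of order $r_i$,
defined near $x$, with constant symbols $f_i$. A {\bf syzygy} of degree
$\nu$ is a tuple of elements $g_i\in R_{\nu-r_i}$ with $\sum g_if_i=0$. It
{\bf lifts} if $\sum G_iP_i=0$ for some operators $G_i$ of order
$\leq\nu-r_i$ with symbols $g_i$. We include a proof of the form of the
compatibility criterion that we need.

\medskip
{\bf Proposition 1} {\it Suppose that the module of syzygies is generated by
syzygies which lift. Then on a small neighborhood of $x$ the solution space
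$\widetilde\Sigma$ of the equations $P_is=0$ has dimension $\dim R/I$, and
$F_y(\widetilde\Sigma)=I^{\perp}$ at every point $y$.}

\medskip
{\it Proof}. Let $\cO$ and $\cD$ be the rings of germs at $x$ of functions
and of differential operators, and put $\cJ=\sum\cD P_i$. For the order
filtration, ${\rm gr}\,\cD=\cO\otimes R$. We claim that
${\rm gr}\,\cJ=\cO\otimes I$. Write a non-zero $P\in\cJ$ as $\sum G_iP_i$
with $\nu=\max({\rm ord}\,G_i+r_i)$ as small as possible. If
${\rm ord}\,P<\nu$, the symbols of order $\nu-r_i$ of the $G_i$ form a syzygy
with coefficients in $\cO$. It is an $\cO\otimes R$-combination of the given
generators, so it is the symbol of a relation $\sum G'_iP_i=0$. Replacing
$G_i$ by $G_i-G_i'$ lowers $\nu$, a contradiction. Hence
${\rm ord}\,P=\nu$ and the symbol of $P$ lies in $\cO\otimes I$.

It follows that $\cD/\cJ$ is a free $\cO$-module of rank $\dim R/I$. Its
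$\cD$-module structure is a flat connection. The germs of solutions are the
$\cD$-linear maps $\cD/\cJ\to\cO$, that is, the horizontal sections of the
dual connection. By the Frobenius theorem they form a space of dimension
$\dim R/I$. Finally Lemma 1 (1), applied to the $P_i$ and their left
multiples, gives $F_y(\widetilde\Sigma)\subset I^\perp$, and the dimensions
agree. $\Box$

\section{The ideal of a Hermitian symmetric space}

Let $\lie=\lie_{-1}+\lie_0+\lie_1$ be the graded Lie algebra of vector fields
on $H$, with grading element $Z$ in a Cartan subalgebra
${\bf h}\subset\lie_0$. Choose simple roots which are non-negative on $Z$,
and write $\lie^{\beta}$ for the root space of $\beta$. The $j$-th simple
ideal has exactly one simple root $\alpha_j$ with $\alpha_j(Z)=1$, and this
root is long. Let $\lambda_j$ be the corresponding fundamental weight. Then
$H\subset\PP A$, where $A$ is the irreducible module with highest weight
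$\lambda=\sum d_j\lambda_j$. Let $a_0\in A$ be a highest weight vector.

Put $V=\lie_{-1}$. Since $V$ is abelian, its enveloping algebra is $R$, and
$$A=R\,a_0=R/I$$
for a graded ideal $I$. In the chart $v\mapsto[\exp(v)a_0]$, the linear
forms on $A$ restrict to the space of polynomials
$S=I^\perp=\bigoplus S_r$. This space is graded and invariant under
translations, so $S_r$ is the $r$-th fundamental form of $H$. Let
$\hC_j\subset V$ be the orbit of a non-zero vector of $\lie^{-\alpha_j}$
under the connected group $L_0$ with Lie algebra $\lie_0$. For $m=1$ this is
the cone $\hC$ of the introduction (see [LM]), and we drop the index $j$.

We use Kostant's theorem [K, Theorem 5.14] in homological form.

\medskip
{\bf Theorem 4 (Kostant)} {\it Let $\Gamma$ be an irreducible $\lie$-module
with highest weight $\mu$, and let $\rho$ be half the sum of the positive
roots. Then $H_q(V,\Gamma)={\rm Tor}^R_q(\CC,\Gamma)$ is the direct sum of
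the irreducible $\lie_0$-modules with highest weights
$\sigma(\mu+\rho)-\rho$. Here $\sigma$ runs over the Weyl group elements of
length $q$ such that $\sigma^{-1}$ keeps the positive roots of $\lie_0$
positive.}

\medskip
For irreducible minimal embeddings, part (1) below is the strict
prolongation property of [LM].

\medskip
{\bf Proposition 2} {\it (1) $I$ is generated by the powers $v^{d_j+1}$,
$v\in\hC_j$, $1\leq j\leq m$.

(2) The syzygies of a minimal set of generators are generated in the degrees
$d_j+2$ and $d_i+d_j+2$, $i\neq j$. These degrees are at most $k+1$.

(3) If $m=1$ and $d=1$, the kernel of $V\otimes I_2\to R_3$ is spanned by
$$z(v,w)=w\otimes v^2-v\otimes vw,\qquad v\in\hC,\ w\in\hT_v.$$}

{\it Proof}. The minimal generators and minimal syzygies are given by
${\rm Tor}_1^R(\CC,A)$ and ${\rm Tor}_2^R(\CC,A)$, with weights shifted by
$-\lambda$. The elements of length one in Theorem 4 are the reflections
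$\sigma_{\alpha_j}$. They give the weights $-(d_j+1)\alpha_j$, and this
weight space of $R$ is spanned by $v^{d_j+1}$, $v\in\lie^{-\alpha_j}$. This
proves (1).

The elements of length two are $\sigma_{\alpha_i}\sigma_{\alpha_j}$, and
$\sigma_{\alpha_j}\sigma_\beta$ with $\beta$ a simple root adjacent to
$\alpha_j$. As $\alpha_j$ is long, $\langle\beta,\alpha_j^\vee\rangle=-1$.
The resulting weights are
$$-(d_i+1)\alpha_i-(d_j+1)\alpha_j \quad\mbox{and}\quad
-(d_j+2)\alpha_j-\beta,$$
which proves (2).

In (3), differentiating $v^2\in I_2$ along $\hC$ gives $vw\in I_2$. The
kernel is ${\rm Tor}_2^R(\CC,A)$, with highest weights $-3\alpha-\beta$. The
corresponding weight space of $V\otimes R_2$ is spanned by $w\otimes v^2$ and
$v\otimes vw$, where $v\in\lie^{-\alpha}$ and
$w\in\lie^{-\alpha-\beta}\subset\hT_v$. So each highest weight vector of the
kernel is some $z(v,w)$. The span of all $z(v,w)$ is $L_0$-invariant, hence
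is the whole kernel. $\Box$

\medskip
For the rest of this section let $m=1$, $d=1$ and $H\neq\PP_n$. Products are
taken in $A_2=R_2/I_2=S_2^*$. Differentiating $v^2=0$ twice along $\hC$
gives
\begin{equation}\label{tangent}
v\,\hT_v=0,\qquad \hT_v\,\hT_v\subset vV .
\end{equation}
For $W\subset S_2$ put $\Lambda=W^\perp\subset A_2$. The quadrics of $W$
singular at $v$ form the annihilator of $vV+\Lambda$. So conditions (i) and
(ii) of the introduction read
$$\mbox{(i)}\ \ uv\in\Lambda\ \Rightarrow\ u\in\hT_v,\qquad\quad
\mbox{(ii)}\ \ u\,\hT_v\subset vV+\Lambda\ \Rightarrow\ u\in\hT_v .$$
Condition (i) says that $V/\hT_v\to A_2/\Lambda$ is injective. Where it
holds, $\dim(vV+\Lambda)=c+\dim\Lambda$, and (ii) says that
$V/\hT_v\to{\rm Hom}(\hT_v,A_2/(vV+\Lambda))$ is injective. Hence (i) and
(ii) together are a Zariski-open condition on $(v,\Lambda)$.

\medskip
{\bf Proposition 3} {\it For each $v\in\hC$ the kernel of multiplication
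$v:V\to A_2$ is $\hT_v$, so that $\dim vV=c$. If $\dim\Lambda\leq c-2$, then
$W=\Lambda^\perp$ is separating.}

\medskip
{\it Proof}. Let ${\bf b}\subset\lie_0$ be the Borel subalgebra spanned by
${\bf h}$ and the negative root vectors. A non-zero $v_0\in\lie^{-\alpha}$
generates $V$ under ${\bf b}$. Let $u_0\in\hC$ be a lowest weight vector of
$V$. It lies in every non-zero ${\bf b}$-submodule of $V$.

If $\beta(Z)=1$, then $\alpha+\beta$ is not a root, so
$\langle\beta,\alpha^\vee\rangle\in\{0,1,2\}$. Let $V^i$ be the sum of the
$\lie^{-\beta}\subset V$ with $\langle\beta,\alpha^\vee\rangle=2-i$. The
$\alpha$-strings show that
$$V=V^0\oplus V^1\oplus V^2,\qquad V^0=\CC v_0,\qquad
V^0\oplus V^1=[\lie_0,v_0]=\hT_{v_0}.$$
A root vector in ${\bf b}$ either preserves each $V^i$, or raises the index
by one and so kills $V^2$. The ${\bf b}$-module generated by $V^1$ is
$V^1\oplus V^2$. The grading passes to $A_2$, and ${\bf h}$-invariant
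subspaces of $A_2$ are graded.

First let $\Lambda$ be ${\bf b}$-invariant. For $i=0,1$ the space
$$E_i=\{u\in V^2 \mid uV^i\subset\Lambda\}$$
is ${\bf b}$-invariant, by the alternative just stated for root vectors. If
(i) fails at $v_0$, then $E_0\neq0$. If (ii) fails at $v_0$, then by
(\ref{tangent}) some non-zero $u\in V^2$ satisfies
$uV^1\subset v_0V+\Lambda$. Here $uV^1$ has degree 3 and $v_0V=v_0V^2$ has
degree 2. So $uV^1\subset\Lambda$ and $E_1\neq0$. Now $E_i\neq0$ implies
$u_0\in E_i$, that is, the ${\bf b}$-module $\{w\in V\mid u_0w\in\Lambda\}$
contains $V^i$. Therefore
$$\mbox{(i) fails at } v_0\ \Rightarrow\ u_0V\subset\Lambda,\qquad
\mbox{(ii) fails at } v_0\ \Rightarrow\ u_0(V^1\oplus V^2)\subset\Lambda.$$

Since $A_2\neq0$ and $V$ is irreducible, $u_0V\neq0$. So (i) holds for
$\Lambda=0$, which proves the first assertion by homogeneity. In particular
$\dim u_0(V^1\oplus V^2)\geq c-1$. Thus a ${\bf b}$-invariant $\Lambda$ of
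dimension $\leq c-2$ satisfies (i) and (ii) at $v_0$.

The subspaces $\Lambda$ of a given dimension for which $\Lambda^\perp$ is
not separating form a closed $L_0$-invariant subset of a Grassmannian. If it
is non-empty, it contains a ${\bf b}$-invariant point by Borel's fixed point
theorem. So it is empty in dimensions $\leq c-2$. $\Box$

\section{Spencer cohomology and rigidity}

Decompose $\gl(A)={\bf g}\oplus\gp$ under $\lie$, where
${\bf g}=\lie\oplus\CC\,{\rm Id}$. Let $H^{p,1}(V,\gp)$ be the eigenspace of
$Z$ with eigenvalue $p$ in $H^1(V,\gp)$. The following result of [Se] is the
combination of Theorem 3 and Proposition 1 of [HY].

\medskip
{\bf Theorem 5 (Se-ashi)} {\it Assume that $H^{p,1}(V,\gp)=0$ for all
$p\geq1$. If all fundamental forms of a non-degenerate submanifold of $\PP_N$
are isomorphic to those of $H$ at every point, then it has an open subset
projectively equivalent to an open subset of $H$.}

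\medskip
Part (1) of the next proposition merges the two computations in
[HY, Section 4].

\medskip
{\bf Proposition 4} {\it (1) If $H\subset\PP_N$ is admissible, then
$H^{p,1}(V,\gp)=0$ for $p\geq1$.

(2) If $H$ is as in Theorem 3, then also $H^{0,1}(V,\gp)=0$.}

\medskip
{\it Proof}. The module $\gp$ is self-dual, so $H^1(V,\gp)$ is dual to
$H_1(V,\gp)$. By Theorem 4 the eigenvalues of $Z$ on it are the integers
$$p=1-\delta_j(\mu),\qquad
\delta_j(\mu)=\mu(Z)-\langle\mu,\alpha_j^\vee\rangle,$$
where $\mu$ is a highest weight of $\gp$ and $1\leq j\leq m$.

(1) Write $\mu=\sum\mu_i$ according to the simple ideals. Then
$$\delta_j(\mu)=\delta_j(\mu_j)+\sum_{i\neq j}\mu_i(Z).$$
All fundamental weights are positive on $Z$. For the first five columns of
the table in Section 1, $\lambda_j(Z)$ equals $ab/(a+b)$, $a/2$, $a/4$, $4/3$
and $3/2$ respectively. This exceeds 1 if $H_j$ is neither a projective space
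nor a hyperquadric, and then $\delta_j(\mu_j)>0$ for $\mu_j\neq0$. If
$H_j=\PP_a$ with $a\geq2$ and $d_j=1$, then $\mu_j$ is zero or the highest
root, and $\delta_j(\mu_j)=0$. Hence $\delta_j(\mu)>0$ unless $\mu$ is zero
or is the highest root of a single projective factor. Since $\gl(A)$ is the
tensor product of the corresponding algebras for the factors, these
exceptional highest weights occur in it only once, namely in ${\bf g}$.

(2) A highest weight vector of $A\otimes A^*$ is determined by its component
in $a_0\otimes A^*$. This component is a highest weight vector for $\lie_0$,
and $a_0\otimes A^*\cong S\subset\Sym\,\lie_1$. By Schmid's theorem [Sc], the
$\lie_0$-module $\Sym\,\lie_1$ is multiplicity-free with highest weights
$$\mu=n_1\gamma_1+\cdots+n_\ell\gamma_\ell,\qquad
n_1\geq\cdots\geq n_\ell\geq0,\quad n_i\in{\bf Z}.$$
Here $\ell$ is the rank of $H$, and $\gamma_i$ is the highest root of
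$\lie_1$ strongly orthogonal to $\gamma_1,\ldots,\gamma_{i-1}$. In the cases
at hand $\lie$ is ${\bf sl}_{a+b}$ with $a\leq b$, ${\bf sp}_{2a}$ or
${\bf so}_{2a}$. The pair $(\gamma_i,\alpha)$ is respectively
$$(\epsilon_i-\epsilon_{a+b+1-i},\ \epsilon_a-\epsilon_{a+1}),\quad
(2\epsilon_i,\ 2\epsilon_a),\quad
(\epsilon_{2i-1}+\epsilon_{2i},\ \epsilon_{a-1}+\epsilon_a).$$
So $\langle\gamma_i,\alpha^\vee\rangle=0$ for $i<\ell$, while
$\langle\gamma_\ell,\alpha^\vee\rangle$ is 2 in tube type and 1 otherwise.
Our assumption on $H$ now gives
$$\delta(\mu)=n_1+\cdots+n_\ell
-\langle\gamma_\ell,\alpha^\vee\rangle\, n_\ell\ \geq\ n_1+n_2 .$$
Thus $\delta(\mu)\geq2$ unless $\mu=0$ or $\mu=\gamma_1$. Each of these
occurs only once in $\gl(A)$, namely in ${\bf g}$. $\Box$

\medskip
{\bf Proposition 5} {\it Let $H\subset\PP_N$ be admissible. Suppose that on
an open subset of $M$ with a frame, $\Sigma$ is annihilated by operators
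$P_i$ whose symbols $f_i$ generate $I$, and that a generating set of
syzygies lifts. Then $M$ is a projection of $H$.}

\medskip
{\it Proof}. Proposition 1 gives, on a smaller open set, a space
$\widetilde\Sigma\supset\Sigma$ of dimension $N+1$ whose fundamental forms are
$S$ at every point. It embeds that open set as a submanifold
$\widetilde M\subset\PP\widetilde\Sigma^*$. The linear projection induced by
$\widetilde\Sigma^*\to\Sigma^*$ maps $\widetilde M$ biholomorphically onto an
open subset of $M$. Apply Proposition 4 (1) and Theorem 5 to $\widetilde M$.
$\Box$

\medskip
{\it Proof of (a) $\Rightarrow$ (b) $\Rightarrow$ (c) in Theorem 1}. Assume
(a) and let $M$ be as in (b). By Lemma 2 there is a frame with $J^r_x=I_r$
for all $r\leq k$ and all $x$ in an open set. Take minimal generators $f_i$
of $I$. Their degrees $r_i$ are at most $k$, so Lemma 1 (2) provides
operators $P_i$ with symbols $f_i$ which annihilate $\Sigma$.

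Every operator $Q$ of order $r\leq k$ annihilating $\Sigma$ can be written as
$\sum G'_iP_i$ with ${\rm ord}\,G_i'\leq r-r_i$. Indeed its symbol takes
values in $I_r$ by Lemma 1 (1). We may therefore subtract such a combination
to lower the order, and conclude by induction.

Let $(g_i)$ be a syzygy of degree $\nu\leq k+1$ and choose any operators
$G_i$ with symbols $g_i$. Then $Q=\sum G_iP_i$ annihilates $\Sigma$ and has
order $\leq\nu-1\leq k$. So $Q=\sum G_i'P_i$ with
${\rm ord}\,G'_i<\nu-r_i$, and $(G_i-G_i')$ is a lift of $(g_i)$. By
Proposition 2 (2) these syzygies generate all others, and Proposition 5
gives (b).

If all fundamental forms agree, then $\dim\Sigma=N+1$, so the projection in
(b) is a projective isomorphism. The connected manifold $M$ lies in the
image of $H$ by analytic continuation. This gives (c).

It remains to check the last sentence of the theorem. It is trivial for
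$H=\PP_n$. Otherwise the top degree of $A$ is $d\cdot{\rm rank}(H)>d$. As $A$
is irreducible under $\lie$, only elements of top degree are killed by $V$.
Since $I$ vanishes in degrees $\leq d$, no non-zero $f\in R_r$ with $r\leq d$
satisfies $R_{d+1-r}f\subset I$. At points where (\ref{cartan}) holds,
$J^{d+1}_x=I_{d+1}$ therefore forces $J^r_x=0=I_r$ for $r\leq d$. $\Box$

\medskip
{\it Proof of Theorem 2 (1)}. Shrink the open set so that $\dim F^2_x$ is
constant. By Lemma 2 we may choose a frame in which every $F^2_x$ is a
separating subspace of $S_2$. Then $I_2\subset J^2_x$, and we put
$\Lambda_x=J^2_x/I_2\subset A_2$. No non-zero operator of order $\leq1$
annihilates $\Sigma$. So each $f\in I_2$ is the symbol of a unique second
order operator $P_f$ annihilating $\Sigma$, and $P_f$ is linear in $f$.

Let $f_i$ be a basis of $I_2$. For a linear syzygy
$z=\sum u_i\otimes f_i\in V\otimes I_2$, the operator
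$$Q_z=\sum X_{u_i}P_{f_i}$$
has order $\leq2$ and annihilates $\Sigma$. Let $K_x(z)\in A_2$ be the class
of its symbol at $x$. It is linear in $z$ and lies in $\Lambda_x$ by
Lemma 1 (1). We claim that $K_x=0$.

Fix $x$, and let $v\in\hC$ satisfy (i) and (ii) for $\Lambda_x$. For
$w\in\hT_v$ write, modulo terms of order zero,
$$P_{v^2}=X_vX_v+Y,\qquad P_{vw}=X_vX_w+Y_w',$$
with vector fields $Y$ and $Y'_w$. Note that $Y$ does not depend on $w$.
Modulo operators of order $\leq1$,
$$Q_{z(v,w)}=X_wP_{v^2}-X_vP_{vw}
\equiv X_wY+X_v\bigl(2[X_w,X_v]-Y'_w\bigr).$$
If $u\in V$ corresponds to $Y(x)$, this says that
\begin{equation}\label{obstruction}
K_x(z(v,w))\in wu+vV\qquad\mbox{for all } w\in\hT_v .
\end{equation}
The left side lies in $\Lambda_x$, so $u\,\hT_v\subset vV+\Lambda_x$, and
(ii) gives $u\in\hT_v$. By (\ref{tangent}) and (\ref{obstruction}) we then
have $K_x(z(v,w))\in vV\cap\Lambda_x$. This intersection is zero by (i).
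The vectors $v$ under consideration are dense in $\hC$, so
$K_x(z(v,w))=0$ for all $v\in\hC$ and $w\in\hT_v$. The claim follows from
Proposition 2 (3).

Thus the symbol of $Q_z$ is $\sum h_if_i$ for holomorphic functions $h_i$.
The operator $\sum(X_{u_i}-h_i)P_{f_i}$ has order $\leq1$ and annihilates
$\Sigma$, so it is zero. Hence every linear syzygy lifts, and Propositions 2
and 5 finish the proof. $\Box$

\medskip
{\it Proof of Theorem 2 (2)}. The first statement is Proposition 3. Since
$c\geq2$, it shows that $S_2$ itself satisfies (i) and (ii) at some $v$. As
$\dim V/\hT_v=c$, at most $c$ quadrics are needed to ensure (i), and at most
$c$ more to ensure (ii). Any subspace containing these is separating, and
being separating is a Zariski-open condition. $\Box$

\medskip
{\it Proof of Theorem 3}. In the Grassmannian of subspaces
$J\subset R_{d+1}$ of dimension $\dim I_{d+1}$, let ${\cal Y}$ be the
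determinantal scheme defined by $\dim VJ\leq\dim I_{d+2}$. Choose a frame
near $x$ with $J_x^{d+1}=I_{d+1}$. By (\ref{cartan}) and the assumption on
dimensions, $y\mapsto J^{d+1}_y$ is a holomorphic map into ${\cal Y}$. By
Theorem 1 it suffices to show that the $GL(V)$-orbit of $I_{d+1}$ is open in
${\cal Y}$. The orbit is smooth, so we need only show that it has the same
tangent space as ${\cal Y}$ at $I_{d+1}$.

Since $VI_{d+1}=I_{d+2}$, a tangent vector to ${\cal Y}$ is a linear map
$\varphi:I_{d+1}\to A_{d+1}$ such that $\sum u_i\varphi(f_i)=0$ in $A_{d+2}$
for every linear syzygy $\sum u_i\otimes f_i$. By Proposition 2 it extends to
an $R$-linear map $I\to A$. Extend this further to a degree-preserving linear
map $\Phi:R\to A$. For $v\in V$ the map
$\kappa(v)=\Phi\circ v-v\circ\Phi$ vanishes on $I$. So $\kappa$ is a
1-cocycle of $V$ with values in $\gl(A)$, and its $Z$-eigenvalue is 0. By
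Proposition 4 (2) there are $\xi\in\gl(V)$ and $B\in\gl(A)$ with
$$\kappa(v)=\xi(v)+[v,B]\qquad\mbox{for all } v\in V.$$
Let $\xi$ act on $R$ as a derivation, let $\pi:R\to A$ be the quotient map,
and put $\Psi=\pi\circ\xi-B\circ\pi$. Then
$\Psi\circ v-v\circ\Psi=\Phi\circ v-v\circ\Phi$. Hence $\Phi-\Psi:R\to A$ is
$R$-linear, and therefore vanishes on $I$. Thus $\varphi=\pi\circ\xi$ on
$I_{d+1}$, which means that $\varphi$ is tangent to the orbit. $\Box$

\section{Examples of non-rigidity}

Call a finite-dimensional space $\Sigma\ni1$ of entire functions on $V$
{\bf transcendental} if the algebra it generates contains all linear
functions, and also $e^t$ for some non-zero linear function $t$. Such a
$\Sigma$ embeds $V$ as a submanifold $M$ whose affine coordinates generate a
field of transcendence degree at least $n+1$. So $M$ lies in no algebraic
variety of dimension $n$, and it is not a projection of $H$.

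One construction covers both the hyperquadrics and Theorem 2 (3). Let
$H\neq\PP_n$ be irreducible and embedded by $|\cO(d)|$. Fix $u\in\hC$. By
Proposition 3 there is a quadratic form $q$ vanishing on $\hC$ for which the
linear function $t=\partial_uq$ is non-zero. Note that $t$ vanishes on
$\hT_u$.

\medskip
{\bf Proposition 6} {\it Let $I'$ be the ideal generated by $I$ and
$u^d\cdot\ker t$. There is a transcendental $\Sigma$ with
$F_x(\Sigma)=(I')^\perp$ for all $x\in V$.}

\medskip
{\it Proof}. The space $S'=(I')^\perp$ consists of those $s\in S$ for which
$\partial_u^ds$ is a polynomial in $t$. For $s\in S'$ let $p_s(t)$ be the
unique polynomial with
$$\frac{d^{\,d+1}}{dt^{\,d+1}}\bigl(e^tp_s(t)\bigr)=e^t\,\partial_u^ds .$$
Put $\hat s=s+e^tp_s(t)$ and $\Sigma=\{\hat s\mid s\in S'\}$. Then
$\dim\Sigma=\dim S'$. Since $t(u)=0$, every $\hat s$ satisfies
$$\partial_v^{d+1}\hat s=t(v)^{d+1}e^t\,\partial_u^d\hat s\quad(v\in\hC),
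\qquad \partial_w\partial_u^d\hat s=0\quad(w\in\ker t).$$
The symbols of these equations generate $I'$. By Lemma 1 (1),
$F_x(\Sigma)\subset S'$, and equality follows from the dimensions.

The space $\Sigma$ contains 1 and the linear functions vanishing at $u$,
including $t$. Let $y$ be linear with $y(u)=1$. If $d\geq2$, then $\Sigma$
contains $y$ and $y^d+d!\,e^t$, so it is transcendental. If $d=1$, it
contains $\hat y=y+e^t$ and $\hat q=q+(t-2)e^t$, and
$$\hat q-t\hat y=(q-ty)-2e^t .$$
Since $\partial_u(q-ty)=0$, the form $q-ty$ is a polynomial in linear
functions vanishing at $u$. So the algebra generated by $\Sigma$ contains
$e^t$, and then also $y$. $\Box$

\medskip
{\it Proof of Theorem 2 (3)}. Take $d=1$ in Proposition 6. The hyperplane
$\ker t$ contains $\hT_u$, so $u\cdot\ker t\subset A_2$ has dimension $c-1$
by Proposition 3. Its annihilator in $S_2$ is $F^2_x(\Sigma)$. $\Box$

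\medskip
{\it Proof of (c) $\Rightarrow$ (a) in Theorem 1}. For non-admissible $H$
other than a line, we construct a transcendental $\Sigma$ with
$F_x(\Sigma)=S$ everywhere. Suppose that $H=H'\times H''$, so that
$S=S_{H'}\otimes S_{H''}$, and that $\Sigma'$ is such a space for $H'$. Then
$\Sigma'\otimes S_{H''}$ is one for $H$: its fundamental forms contain $S$,
as we see by multiplying initial terms, and the dimensions agree. So three
cases suffice.

Let $H=\QQ_n$, with any $d$. In Proposition 6 we have $\ker t=\hT_u$.
Differentiating $u^{d+1}\in I$ along $\hC$ gives $u^d\,\hT_u\subset I$. Hence
$I'=I$.

Let $H=\PP_n$ and $d\geq2$, and let $t$ be one of the coordinates on $V$. Let
$\Sigma$ be spanned by $e^t$ and the monomials of degree $\leq d$ other than
$t^d$. It is transcendental. If $s\in\Sigma$ vanishes to order $d+1$ at a
point, applying $\partial_t^d$ shows that the coefficient of $e^t$ is zero,
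and then $s=0$. By dimension, $F_x(\Sigma)=\bigoplus_{r\leq d}\Sym^rV^*=S$.

Finally let $H=\PP_1\times H''$ with degree 1 on the first factor. Let $t$ be
the coordinate on $\PP_1$ and $y$ one of the coordinates on $H''$. Let
$\Sigma$ be the space of $S_{H''}$-valued solutions of the linear ordinary
differential equation
$$\partial_t^2s=e^t\,\partial_ys .$$
Its dimension is $2\dim S_{H''}=\dim S$. The symbols of this equation and of
the equations defining $S_{H''}$ generate $I$, so $F_x(\Sigma)=S$. The space
$\Sigma$ contains 1, all coordinates other than $y$, and the functions
$y+e^t$ and $ty+(t-2)e^t$. Hence it is transcendental. $\Box$

\medskip
{\bf Remark} For products the order $k$ cannot in general be replaced by
$d_1+1$. Take a Segre product $H$ of three projective spaces of dimensions
$\geq2$, with affine coordinates $x_i$, $y_j$, $z_l$. Let $\Sigma$ be spanned
by 1, the coordinates, and
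$$x_iy_j,\qquad x_iz_l,\qquad y_j(z_l-\delta_{l1}x_1y_1).$$
Use the frame $X_i=\partial_{x_i}$,
$Y_j=\partial_{y_j}+\delta_{j1}x_1\partial_{z_1}$, $Z_l=\partial_{z_l}$. The
operators $X_iX_{i'}$, $Y_jY_{j'}$ and $Z_lZ_{l'}$ annihilate $\Sigma$, and
the 2-jet map is injective near the origin. So $F^2=S_2$ there, and the three
components of its base locus are spanned by the $X_i$, the $Y_j$ and the
$Z_l$. On a projection of $H$ any two of these would span an integrable
distribution. But $[X_1,Y_1]=Z_1$.

\medskip
{\bf Remark} For $d=1$ the restriction on $H$ in Theorem 3 is necessary in
rank $\geq2$. Let $h$ be $e^{x_1}$ minus its Taylor polynomial of degree 3.
In rank 2, add $h$ to one quadric in a homogeneous basis of $S$, and let
$\Sigma$ be the span. In tube type of rank 3, $S$ is spanned by $1$, $x_i$,
$\partial_i\Delta$ and $\Delta$, where $\Delta$ is the cubic norm. Put
$f=\Delta+h$ and let $\Sigma$ be spanned by
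$$1,\qquad x_i,\qquad \partial_if,\qquad \sum x_i\partial_if-2f .$$
Here the function $\sum(x_i-y_i)\partial_if-2f\in\Sigma$ has no quadratic
Taylor term at $y$, so the 2-jet map has a kernel at every point $y$. In both
cases $F_0(\Sigma)=S$, and semicontinuity shows that the osculating
dimensions are constant near $0$. Yet $\Sigma$ is transcendental.

\bigskip
{\bf References}

\medskip

[BCEG] Branson, T., \v{C}ap, A., Eastwood, M. and Gover, A. R.: Prolongations
of geometric overdetermined systems. Internat. J. Math. {\bf 17} (2006)
641-664

[DMM] Doubrov, B., Machida, Y. and Morimoto, T.: Extrinsic geometry and linear
differential equations. SIGMA {\bf 17} (2021) Paper 061

[G] Goldschmidt, H.: Existence theorems for analytic linear partial
differential equations. Ann. Math. {\bf 86} (1967) 246-270

[HY] Hwang, J.-M. and Yamaguchi, K.: Characterization of Hermitian symmetric
spaces by fundamental forms. Duke Math. J. {\bf 120} (2003) 621-634

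[K] Kostant, B.: Lie algebra cohomology and the generalized Borel-Weil
theorem. Ann. Math. {\bf 74} (1961) 329-387

[KT] Kruglikov, B. and The, D.: The gap phenomenon in parabolic geometries.
J. reine angew. Math. {\bf 723} (2017) 153-215

[L1] Landsberg, J. M.: On the infinitesimal rigidity of homogeneous varieties.
Compositio Math. {\bf 118} (1999) 189-201

[L2] Landsberg, J. M.: Griffiths-Harris rigidity of compact Hermitian
symmetric spaces. J. Differential Geom. {\bf 74} (2006) 395-405

[L3] Landsberg, J. M.: Differential geometry of submanifolds of projective
space. arXiv:math/0609507

[LM] Landsberg, J. M. and Manivel, L.: On the projective geometry of rational
homogeneous varieties. Comment. Math. Helv. {\bf 78} (2003) 65-100

[LR1] Landsberg, J. M. and Robles, C.: Fubini-Griffiths-Harris rigidity and Lie
algebra cohomology. Asian J. Math. {\bf 16} (2012) 561-586

[LR2] Landsberg, J. M. and Robles, C.: Fubini-Griffiths-Harris rigidity of
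homogeneous varieties. arXiv:1104.3091

[Sc] Schmid, W.: Die Randwerte holomorpher Funktionen auf hermitesch
symmetrischen R\"aumen. Invent. Math. {\bf 9} (1969) 61-80

[Se] Se-ashi, Y.: On differential invariants of integrable finite type linear
differential equations. Hokkaido Math. J. {\bf 17} (1988) 151-195

\end{document}
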